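# Global Markov properties of orthogonality graphs: the local graph, and removal of the coherence bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fasen-Hartmann and Schenk attach two mixed graphs to a stationary process in continuous time. For the orthogonality graph they prove global Markov properties under a uniform bound on the spectral coherences. For the local orthogonality graph, which is usually much sparser, they obtain only special cases. We show that their theorems hold for every purely non-deterministic process of full rank. We then prove the global Markov properties of the local graph, under hypotheses weaker than their standing assumptions. Finally, we show that for almost every continuous-time autoregression, separation in the local graph is also necessary for conditional orthogonality and for local Granger non-causality.

## 1. Setting and results

### 1.1 Definitions

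Let $V=\{1,\dots,k\}$, and let $Y=(Y_v)_{v\in V}$ be a real, centred, weakly stationary, mean-square continuous process on $\mathbb R$. Let $(U_t)$ be its unitary shift group.

For $A\subseteq V$ and $t\in(-\infty,\infty]$, let $H_A(t)$ be the closed complex span of the $Y_a(s)$ with $a\in A$ and $s\le t$. Write $H_A=H_A(\infty)$ and $H_A^-=H_A(0)$, and let $P_A$ be the orthogonal projection onto $H_A^-$. The process is *purely non-deterministic* (PND) if $\bigcap_tH_V(t)=\{0\}$. It then has a spectral density $f$.

For closed subspaces, $E\perp F\mid K$ means $(I-P_K)E\perp(I-P_K)F$, where $P_K$ projects onto $K$. Equivalently, with $\vee$ denoting the closed sum,
$$P_{E\vee K}=P_K\quad\text{on }F\vee K.\tag{1}$$

The following notions are those of [3]. By stationarity it suffices to state them at time $0$. Let $A,B\subseteq S\subseteq V$ with $A\cap B=\emptyset$, and let $h>0$.

- $A\not\to_hB\mid S$ means $P_SY_b(s)=P_{S\setminus A}Y_b(s)$ for all $b\in B$ and $s\in[0,h]$.
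- $A\not\sim_hB\mid S$ means $(I-P_S)Y_a(s)\perp(I-P_S)Y_b(s')$ for all $a\in A$, $b\in B$ and $s,s'\in[0,h]$.

For the local notions we assume, as in [3], that each $Y_v$ has a highest mean-square derivative $Z_v$, possibly $Z_v=Y_v$. Note that $Z_v(t)=U_tZ_v(0)\in H_v(t)$. Put $\Delta_v(s)=Z_v(s)-Z_v(0)$.

- $A\not\to_0B\mid S$ means that, for all $b\in B$, the $L^2$-limits of $s^{-1}P_S\Delta_b(s)$ and $s^{-1}P_{S\setminus A}\Delta_b(s)$ as $s\downarrow0$ exist and agree. Existence is part of the definition [3, Remark 3.8].
- $A\not\sim_0B\mid S$ means $s^{-1}\langle(I-P_S)Z_a(s),(I-P_S)Z_b(s)\rangle\to0$ as $s\downarrow0$, for all $a\in A$ and $b\in B$.

For $h\ge0$, define a mixed graph $G_h$ on $V$ as follows. For $a\ne b$, it contains $a\to b$ unless $a\not\to_hb\mid V$, and it contains $a\leftrightarrow b$ unless $a\not\sim_hb\mid V$. The edges $\leftrightarrow$ are drawn dashed in [3]. The graph $G_1$ is the *orthogonality graph*, and $G_0$ is the *local orthogonality graph*.

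In a mixed graph, put $\mathrm{fa}(v)=\{v\}\cup\{u:u\to v\}$ and $\mathrm{fa}(D)=\bigcup_{v\in D}\mathrm{fa}(v)$. A set $D$ is *ancestral* if $\mathrm{fa}(D)=D$.

Walks may repeat vertices and edges. An occurrence of an inner vertex is a *collider* if both adjacent edges have an arrowhead there. A walk is *open given $C$* if its colliders lie in $C$ and its other inner vertices do not. We write $A\perp_mB\mid C$ if no walk from $A$ to $B$ is open given $C$. A walk from $A$ to $B$ is *$B$-pointing* if its last edge is a directed edge $u\to b$. It is *bi-pointing* if, in addition, its first edge is a directed edge $a\leftarrow u'$.

We study the following three properties. Each is required for all disjoint $A,B,C\subseteq V$ with $A,B$ nonempty, where $S=A\cup B\cup C$.

- **(M1)** If $A\perp_mB\mid C$, then $H_A(t)\perp H_B(t)\mid H_C(t)$ for every $t\in(-\infty,\infty]$.
- **(M2)$_h$** If no $B$-pointing walk from $A$ to $B$ is open given $B\cup C$, then $A\not\to_hB\mid S$.
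- **(M3)$_h$** If no edge $\leftrightarrow$ joins $A$ to $B$, and no bi-pointing walk from $A$ to $B$ is open given $S$, then $A\not\sim_hB\mid S$.

The case $t=\infty$ of (M1) is the *global AMP Markov property*. Together, (M2) and (M3) are the *global Markov property* of [3].

### 1.2 Previous results

The main results of [3] are Theorems 5.15 and 5.18. They state that $G_1$ has the global AMP property, (M2)$_1$ and (M3)$_1$, provided $Y$ is PND and satisfies a uniform coherence bound:

**(UC)** $f>0$, and there is $\varepsilon>0$ such that $f_{AB}f_{BB}^{-1}f_{BA}\le(1-\varepsilon)f_{AA}$ a.e. for all disjoint $A,B$.

They follow Eichler's discrete-time theory [2], which assumes that $f$ is bounded above and below.

For $G_0$, [3, Propositions 5.20 and 5.21] deduce local non-causality and local uncorrelation from $A\perp_mB\mid C$ when $\mathrm{fa}(A\cup B)\subseteq S$. The general case is left unresolved [3, Remark 5.24]. The sequel [4] keeps (UC) and states that global Markov properties of $G_0$ require additional assumptions. For multivariate continuous-time autoregressive (MCAR) processes, [5] shows that the partial correlation graph is contained in the augmented local graph. This corresponds to the case $S=V$, $t=\infty$ of (M1).

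Related results concern conditional independence for stochastic differential equations. Mogensen and Hansen [10] prove a global Markov property for local independence of Ornstein–Uhlenbeck processes driven by correlated Brownian motions. On a finite time interval, Boeken and Mooij [1] prove a $\sigma$-separation Markov property for general systems, and a $d$-separation property for a class with additive Brownian noise. These results do not cover general stationary processes.

### 1.3 New results

Our basic hypothesis is:

**(Sz)** $Y$ is PND and $f>0$ a.e.

Equivalently, $Y$ has a spectral density satisfying the Szegő–Krein condition $\int\log\det f(\lambda)\,(1+\lambda^2)^{-1}d\lambda>-\infty$; see [14, Ch. III].

**Theorem A.** *Under* (Sz), *the graph $G_h$ satisfies* (M1), (M2)$_h$ *and* (M3)$_h$ *for every $h>0$.*

Thus the coherence bound can be deleted from both main theorems of [3].

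For the local graph, let $R$ be the set of $v$ for which the *drift*
$$\beta_v=\lim_{s\downarrow0}s^{-1}P_V\Delta_v(s)$$
exists. By definition of $G_0$, every $v\notin R$ has $\mathrm{fa}(v)=V$. Lemma 7 shows that $\Sigma_{uv}=\lim_{s\downarrow0}s^{-1}\langle\Delta_u(s),\Delta_v(s)\rangle$ exists for $u,v\in R$. Consider the non-degeneracy condition:

**(ND)** The matrix $\Sigma=(\Sigma_{uv})_{u,v\in R}$ is nonsingular. (This is vacuous if $R=\emptyset$.)

**Theorem B.** *Under* (Sz) *and* (ND), *the local graph $G_0$ satisfies* (M1), (M2)$_0$ *and* (M3)$_0$. *The walk condition in* (M3)$_0$ *can be omitted if $A\subseteq R$ or $B\subseteq R$. Moreover, every PND process satisfying* (UC) *satisfies* (Sz) *and* (ND).

So the local graph needs no assumptions beyond the standing assumptions of [3].

When $R=V$, as for MCAR processes, $G_0$ is a subgraph of $G_1$ [3, Remark 5.10], and the gain can be large. Consider the Ornstein–Uhlenbeck process with uncorrelated noises whose drift matrix is $-2I$ plus the matrix of a $k$-cycle, where $k\ge4$. Its graph $G_1$ contains every directed edge and encodes no separation. Its graph $G_0$ is the directed $k$-cycle.

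For the AMP property, the rank condition serves only to pass from single non-parents to sets of non-parents. Call a mixed graph *$h$-compatible* if

- $P_VY_v(s)\in H^-_{\mathrm{fa}(v)}$ for all $v$ and $s\in[0,h]$, and
- $u\not\sim_hv\mid V$ for all distinct $u,v$ not joined by $\leftrightarrow$.

**Theorem C.** *Let $Y$ be PND, of any rank, and let $h>0$. Every $h$-compatible graph has the global AMP Markov property.*

Finally, we prove a converse to Theorem B. Fix a mixed graph $G$ on $V$ and an integer $p\ge1$. Let $\Theta$ be the set of real pairs $(\Pi,\Sigma)$ such that

- $\Pi(z)=z^pI+A_1z^{p-1}+\dots+A_p$ is invertible for $\operatorname{Re}z\ge0$, and $\Sigma>0$;
- $\Pi_{vu}=0$ for $u\notin\mathrm{fa}(v)$;
- $\Sigma_{uv}=0$ for distinct $u,v$ not joined by $\leftrightarrow$.

This is an open subset of a finite-dimensional affine space. Each point defines an MCAR$(p)$ process, with $2\pi f(\lambda)=\Pi(i\lambda)^{-1}\Sigma\,(\Pi(i\lambda)^{-1})^*$.

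**Theorem D.** *For Lebesgue-almost every point of $\Theta$ we have $G_0=G$, and the following hold for all $A,B,C$ as above.*

1. *For each $t\in(-\infty,\infty]$, we have $H_A(t)\perp H_B(t)\mid H_C(t)$ if and only if $A\perp_mB\mid C$.*
2. *$A\not\to_0B\mid S$ if and only if no $B$-pointing walk from $A$ to $B$ is open given $B\cup C$.*
3. *$A\not\sim_0B\mid S$ if and only if no edge $\leftrightarrow$ joins $A$ to $B$.*

Converses of this kind are known for static linear structural equations [15] and for certain discrete-time models [9, 11]. Section 7 shows that neither half of (Sz) can be dropped from Theorem A, and that (ND) cannot be dropped from Theorem B.

## 2. The past spaces

Let $\mathcal H^2$ and $\mathcal H^\infty$ be the Hardy spaces of the right half-plane, identified with their boundary values at $z=i\lambda$. Thus $\mathcal H^2$ consists of the Laplace transforms of functions in $L^2(0,\infty)$. The *Smirnov class* $\mathcal N$ consists of the quotients $u/w$ with $u,w\in\mathcal H^\infty$ and $w$ outer. Besides inner–outer factorisation, we use the following standard facts [6, 13].

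- $\mathcal N$ is an algebra containing $\mathcal H^2$, $\mathcal H^\infty$ and the polynomials. Its nonzero elements are nonzero a.e.
- $\mathcal N\cap L^2=\mathcal H^2$.
- If $w\in\mathcal H^\infty$ is outer, then $w\mathcal H^2$ is dense in $\mathcal H^2$.

We also use the Wold representation [14, Ch. III]. If $Y$ is PND, there are $d\le k$ and a unitary map $\mathcal F$ from $H_V$ onto the space $L^2(d\lambda/2\pi)^d$ of row vectors. It turns $U_t$ into multiplication by $e^{tz}$, and it maps $H_V^-$ onto $(\mathcal H^2)^d$.

Let $\Psi$ be the $k\times d$ matrix with rows $\Psi_v=\mathcal FY_v(0)$. Then $2\pi f=\Psi\Psi^*$, and
$$\mathcal FH_A=\{x\in (L^2)^d:\ x(\lambda)\text{ lies in the row space of }\Psi_A(\lambda)\text{ a.e.}\}.\tag{2}$$
Indeed, the right side is closed and contains the left. If one of its elements $x$ is orthogonal to all $e^{tz}\Psi_a$ with $a\in A$, then $x\Psi_a^*=0$ a.e. by Fourier uniqueness, so $x=0$.

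Under (Sz) we have $d=k$, and we call $\phi=(\mathcal F\xi)\Psi^{-1}$ the *symbol* of $\xi\in H_V$. The map $\xi\mapsto\phi$ is the usual isometry onto $L^2(f)$: it sends $Y_v(t)$ to $e^{tz}e_v$, and $\|\xi\|^2=\int\phi f\phi^*\,d\lambda$. By (2), $\xi\in H_A$ if and only if $\phi$ is *supported on $A$*, meaning $\phi_v=0$ for $v\notin A$. In that case the symbol is the same whether computed for $Y$ or for the subprocess $Y_A$.

**Lemma 1.** *Assume* (Sz). *An element of $H_V$ lies in $H_A^-$ if and only if its symbol is supported on $A$ and has entries in $\mathcal N$. Consequently,*
$$H_A^-\cap H_B^-=H^-_{A\cap B}\qquad\text{for all }A,B\subseteq V.\tag{3}$$

*Proof.* We first recall the classical argument that $\Psi^{-1}$ has entries in $\mathcal N$ (cf. [6]). Choose a bounded outer $w$ such that $F=w\Psi$ is bounded. The rows $e^{-sz}F_v$, for $s\ge0$ and $v\in V$, span a dense subspace of $(\mathcal H^2)^k$.

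Let $\vartheta$ be the inner factor of $\det F$. Since $F\operatorname{adj}F=(\det F)I$, the bounded map $x\mapsto x\operatorname{adj}F$ sends $(\mathcal H^2)^k$ into $\vartheta(\mathcal H^2)^k$. Taking $x=(1+z)^{-1}e_v$ shows that $\vartheta$ divides every entry of $\operatorname{adj}F$. Hence $\vartheta^k$ divides $\det\operatorname{adj}F=(\det F)^{k-1}$, whose inner factor is $\vartheta^{k-1}$. So $\vartheta$ is constant, and $\Psi^{-1}=w\operatorname{adj}F/\det F$ has entries in $\mathcal N$.

Now let $\xi\in H_V$ have symbol $\phi$. If $\xi\in H_V^-$, then $\phi=(\mathcal F\xi)\Psi^{-1}$ has entries in $\mathcal N$. Conversely, if $\phi$ has entries in $\mathcal N$, then $\mathcal F\xi=\phi\Psi$ has entries in $\mathcal N\cap L^2=\mathcal H^2$. This proves the first assertion for $A=V$.

The subprocess $Y_A$ also satisfies (Sz), because $H_A(t)\subseteq H_V(t)$ and $f_{AA}>0$. Applying the case just proved to $Y_A$ gives the general case, and (3) follows. ∎

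The next lemma is used only for Theorem C.

**Lemma 2.** *If $Y$ is PND, of any rank, then $\bigcap_{t}\big(H_C\vee H_V(t)\big)=H_C$ for all $C\subseteq V$.*

*Proof.* The entries of $\Psi_C$ lie in the field of fractions of $\mathcal H^\infty$. Choose a basis of the right kernel of $\Psi_C$ over this field and clear denominators. This gives a matrix $F$ with entries in $\mathcal H^\infty$. Nonzero minors are nonzero a.e., so the columns of $F(\lambda)$ span $\ker\Psi_C(\lambda)$ a.e.

By (2), the bounded map $\xi\mapsto(\mathcal F\xi)F$ has kernel $H_C$. It sends $H_C\vee H_V(t)$ to vectors with entries in $e^{tz}\mathcal H^2$. Since $\bigcap_te^{tz}\mathcal H^2=\{0\}$, the lemma follows. ∎

## 3. A general criterion

A *noise system* for a mixed graph is a family of closed subspaces $(N_v)_{v\in V}$ such that

- **(N1)** $N_v\subseteq H^-_{\mathrm{fa}(v)}$;
- **(N2)** $N_u\perp N_v$ for distinct $u,v$ not joined by $\leftrightarrow$;
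- **(N3)** $N_D:=\bigvee_{v\in D}N_v$ equals $H_D^-$ for every ancestral $D$.

The following lemma is a form of the augmentation criterion of Koster and Richardson [7, 12]; see also [2]. We include a proof.

**Lemma 3.** *Suppose $A\perp_mB\mid C$, and let $D$ be the smallest ancestral set containing $A\cup B\cup C$. There are partitions $D=A'\sqcup B'\sqcup C$ and $D=D_1\sqcup D_2$ such that $A\subseteq A'$, $B\subseteq B'$, no edge $\leftrightarrow$ joins $D_1$ to $D_2$, and*
$$\mathrm{fa}(D_1)\subseteq A'\cup C,\qquad \mathrm{fa}(D_2)\subseteq B'\cup C.$$

*Proof.* Call the $\leftrightarrow$-connected components of the subgraph induced on $D$ *districts*. Call two distinct vertices *linked* if both lie in $\mathrm{fa}(\Delta)$ for some district $\Delta$. Linked vertices are joined by a walk in $D$ all of whose inner vertices are colliders. Let $A'$ consist of $A$ and all vertices reachable from $A$ by a chain of links within $D\setminus C$.

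Suppose $A'$ meets $B$. Concatenation gives a walk in $D$ from $A$ to $B$ with no non-collider in $C$. Among all such walks, choose one with the fewest collider occurrences outside $C$.

Suppose $v$ is such an occurrence. Take a shortest directed path from $v$ to $A\cup B\cup C$, possibly of length zero. It lies in $D$, and only its last vertex can lie in $C$. Modify the walk as follows.

- If the path ends in $C$, insert the path followed by its reverse at $v$.
- If it ends in $A$, replace the part of the walk before $v$ by the reversed path.
- If it ends in $B$, replace the part after $v$ by the path.

In each case no non-collider in $C$ is created, and the number of colliders outside $C$ decreases. Hence the chosen walk is open given $C$, a contradiction. So $A'\cap B=\emptyset$.

Put $B'=D\setminus(A'\cup C)$. No set $\mathrm{fa}(\Delta)$ meets both $A'$ and $B'$. Let $D_1$ be the union of the districts $\Delta$ for which $\mathrm{fa}(\Delta)$ meets $A'$, and let $D_2=D\setminus D_1$. ∎

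**Proposition 4.** *Under* (Sz), *every mixed graph with a noise system satisfies* (M1).

*Proof.* Use the notation of Lemma 3, and put $E=H^-_{A'\cup C}$ and $F=H^-_{B'\cup C}$. By (N1)–(N3),
$$H_D^-=N_{D_1}\oplus N_{D_2},\qquad N_{D_1}\subseteq E,\qquad N_{D_2}\subseteq F.$$
Let $\xi\in E$. The residual $\xi-P_F\xi$ lies in $H_D^-$ and is orthogonal to $N_{D_2}$, so it lies in $N_{D_1}\subseteq E$. Hence $P_F\xi\in E\cap F$, and this space equals $H_C^-$ by (3). Therefore $P_F\xi=P_C\xi$. By (1), $H_A^-\perp H_B^-\mid H_C^-$.

Applying $U_t$ gives the statement for every finite $t$. As $t\to\infty$, the projections onto $H_C(t)$ converge strongly to the projection onto $H_C$. Since $\bigcup_tH_A(t)$ and $\bigcup_tH_B(t)$ are dense in $H_A$ and $H_B$, the case $t=\infty$ follows. ∎

The finite-time part of (M1) is what yields the Granger-type properties.

**Lemma 5.** *Let a mixed graph satisfy* (M1), *and let $S=A\cup B\cup C$.*

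(a) *If no $B$-pointing walk from $A$ to $B$ is open given $B\cup C$, then $P_S=P_{B\cup C}$ on $H^-_{\mathrm{fa}(B)}$.*

(b) *If no bi-pointing walk from $A$ to $B$ is open given $S$, then $H^-_{\mathrm{fa}(A)}\perp H^-_{\mathrm{fa}(B)}\mid H_S^-$.*

*Proof.* Put $L_A=\mathrm{fa}(A)\setminus S$ and $L_B=\mathrm{fa}(B)\setminus S$.

(a) A single edge $a\to b$ is an open walk, so $\mathrm{fa}(B)\subseteq L_B\cup B\cup C$. A walk from $A$ to $u\in L_B$ that is open given $B\cup C$ remains open when an edge $u\to b$ is appended. Hence $A\perp_mL_B\mid B\cup C$. Now apply (M1) at $t=0$, and then (1).

(b) A vertex $u\in L_A\cap L_B$ would give an open walk $a\leftarrow u\to b$. A walk from $L_A$ to $L_B$ that is open given $S$ would extend at both ends to an open bi-pointing walk. So $L_A$ and $L_B$ are disjoint, and $L_A\perp_mL_B\mid S$. Apply (M1), noting that $I-P_S$ annihilates $H_S^-$. ∎

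## 4. Proofs of Theorems A and C

Fix $h>0$. Let $\mathcal I_v(t)$ be the closed span of the prediction errors $U_t(I-P_V)Y_v(s)$ with $0\le s\le h$, and put $\mathcal I_D(t)=\bigvee_{v\in D}\mathcal I_v(t)$. These spaces lie in $H_V(t+h)\ominus H_V(t)$.

In an $h$-compatible graph, $\mathcal I_u(t)\perp\mathcal I_v(t)$ for distinct $u,v$ not joined by $\leftrightarrow$, and
$$\mathcal I_v(t)\subseteq H_{\mathrm{fa}(v)}(t+h),\qquad H_v(t+h)\subseteq H_{\mathrm{fa}(v)}(t)\oplus\mathcal I_v(t).\tag{4}$$

*Proof of Theorem A.* In $G_h$ we have $P_VY_v(s)\in H^-_{V\setminus\{u\}}$ for all $u\notin\mathrm{fa}(v)$ and $s\in[0,h]$. By (3), $G_h$ is therefore $h$-compatible.

Put $N_v=\bigvee_{n\ge1}\mathcal I_v(-nh)$. Then (N1) follows from (4). Property (N2) holds because spaces with different $n$ are orthogonal, while for equal $n$ it is part of compatibility. For ancestral $D$, (4) gives $H_D(t+h)=H_D(t)\oplus\mathcal I_D(t)$. Hence an element of $H_D^-$ orthogonal to $N_D$ lies in $\bigcap_nH_D(-nh)=\{0\}$. This proves (N3), and Proposition 4 gives (M1).

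For (M2)$_h$, apply Lemma 5(a) to $P_VY_b(s)\in H^-_{\mathrm{fa}(B)}$. For (M3)$_h$, write
$$(I-P_S)Y_v(s)=(I-P_V)Y_v(s)+(I-P_S)P_VY_v(s).$$
The first summand is orthogonal to $H_V^-$, and the second lies in $H_V^-$. For $a\in A$ and $b\in B$, at any two times in $[0,h]$, the first summands are orthogonal because $a\leftrightarrow b$ is absent. The second summands are orthogonal by Lemma 5(b). ∎

*Proof of Theorem C.* We use a forward induction in the manner of [2], followed by Lemma 2. Suppose $A\perp_mB\mid C$, and use the notation of Lemma 3. Note that $A'\subseteq D_1$ and $B'\subseteq D_2$. Fix $t_0\in\mathbb R$, and for $t\ge t_0$ put
$$K(t)=H_C(t)\vee H_D(t_0),$$
$$E(t)=\big(H_{A'}(t)\vee K(t)\big)\ominus K(t),\qquad F(t)=\big(H_{B'}(t)\vee K(t)\big)\ominus K(t).$$
We claim that $E(t)\perp F(t)$ for $t\in t_0+h\mathbb N_0$. Both spaces are zero at $t_0$.

Assume the claim at $t$. Then the three spaces
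$$K(t),\qquad\tilde E=E(t)\oplus\mathcal I_{D_1}(t),\qquad\tilde F=F(t)\oplus\mathcal I_{D_2}(t)$$
are mutually orthogonal. By (4),
$$H_{D_1}(t+h)\subseteq K(t)\oplus\tilde E,\qquad H_{D_2}(t+h)\subseteq K(t)\oplus\tilde F.$$
Since $C\subseteq D_1\cup D_2$, it follows that $K(t+h)=K(t)\oplus E_0\oplus F_0$ for closed subspaces $E_0\subseteq\tilde E$ and $F_0\subseteq\tilde F$. Therefore $E(t+h)\subseteq\tilde E\ominus E_0$ and $F(t+h)\subseteq\tilde F\ominus F_0$. This proves the claim.

Letting $t\to\infty$, as in Proposition 4, gives $H_A\perp H_B\mid H_C\vee H_D(t_0)$. As $t_0\to-\infty$, the conditioning spaces decrease to $H_C$ by Lemma 2, so their projections converge strongly. Hence $H_A\perp H_B\mid H_C$. ∎

## 5. The local graph

We first show that an autoregressive representation with white noise provides a noise system.

**Proposition 6.** *Assume* (Sz). *Let $\Phi$ be a $k\times k$ matrix function such that $\Phi$ and $\Phi^{-1}$ have entries in $\mathcal N$ and $\Xi=2\pi\Phi f\Phi^*$ is constant. Consider a mixed graph such that $\Phi_{vu}=0$ for $u\notin\mathrm{fa}(v)$, and $\Xi_{uv}=0$ for distinct $u,v$ not joined by $\leftrightarrow$. Then this graph satisfies* (M1).

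*Proof.* Send a row $x\in(L^2)^k$ to the element with symbol $x\Phi$. The images of $x$ and $x'$ have inner product $(2\pi)^{-1}\int x\,\Xi\,x'^*\,d\lambda$. As $\Xi>0$, this map is an isomorphism onto $H_V$.

Let $N_v$ be the image of $\mathcal H^2e_v$. Then (N2) is immediate, and (N1) follows from Lemma 1.

Let $D$ be ancestral. The block $\Phi_{D,V\setminus D}$ vanishes, and hence so does the same block of $\Phi^{-1}$. If $\xi\in H_D^-$ has symbol $\phi$, then $x=\phi\Phi^{-1}$ is supported on $D$ and has entries in $\mathcal N\cap L^2=\mathcal H^2$. So $\xi\in N_D$. This proves (N3), and Proposition 4 applies. ∎

Proposition 6 does not require drifts. For example, it applies to fractional MCAR processes, with $\Phi(z)=\operatorname{diag}(z^{\delta_v})\Pi(z)$ and $0\le\delta_v<1/2$.

Define $W_j(t)\in H_V$, for $j=1,\dots,k$, by
$$\mathcal FW_j(t)=z^{-1}(e^{tz}-1)\,e_j .$$
Under the Plancherel transform, increments of $W_j$ correspond to indicator functions of intervals. So these increments span $H_V$, and $\langle W_i(1),W_j(1)\rangle=\delta_{ij}$. Let $W$ be the column vector $(W_j)$.

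**Lemma 7.** *Assume* (Sz). *For each $v\in R$ there is a nonzero row $\sigma_v\in\mathbb C^k$ such that*
$$Z_v(t)-Z_v(0)=\int_0^tU_r\beta_v\,dr+\sigma_vW(t),\qquad t\in\mathbb R.\tag{5}$$
*For $u,v\in R$ we have $\Sigma_{uv}=\sigma_u\sigma_v^*$. Distinct $u,v\in R$ are joined by $\leftrightarrow$ in $G_0$ if and only if $\Sigma_{uv}\ne0$.*

*Proof.* Put $M(t)=Z_v(t)-Z_v(0)-\int_0^tU_r\beta_v\,dr$. Let $\xi\in H_V(s)$ and $t\ge s$. Since $U_{-t}\xi\in H_V^-$, as $\delta\downarrow0$ we have
$$\delta^{-1}\langle Z_v(t+\delta)-Z_v(t),\xi\rangle=\langle\delta^{-1}P_V\Delta_v(\delta),U_{-t}\xi\rangle\longrightarrow\langle U_t\beta_v,\xi\rangle .$$
So the continuous function $t\mapsto\langle M(t),\xi\rangle$ has right derivative zero on $[s,\infty)$, and is constant there. Consequently
$$M(t)-M(s)=U_sM(t-s)\in H_V(t)\ominus H_V(s)\qquad(s\le t).\tag{6}$$

Each $W_j$ also satisfies (6). If two continuous processes $M',M''$ satisfy (6), then $\langle M'(t),M''(t)\rangle$ is continuous and additive in $t\ge0$. Hence the inner product of their increments over two intervals equals $\langle M'(1),M''(1)\rangle$ times the length of the overlap.

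Put $\sigma_{vj}=\langle M(1),W_j(1)\rangle$. The increments of $M-\sigma_vW$ are then orthogonal to all increments of $W$, so they vanish. This proves (5). If $\sigma_v=0$, then (5) makes $Z_v$ differentiable, contrary to its definition.

By (5), both $\Delta_v(s)$ and $(I-P_V)Z_v(s)$ equal $\sigma_vW(s)+O(s)$ in $L^2$ as $s\downarrow0$. The remaining assertions follow. ∎

*Proof of Theorem B.* Let $v\in R$. By definition, $u\to v$ is absent from $G_0$ exactly when $\beta_v\in H^-_{V\setminus\{u\}}$. So (3) gives
$$\beta_v\in H^-_{\mathrm{fa}(v)}.\tag{7}$$

**Property (M1).** By (ND), the rows $\sigma_v$ with $v\in R$ are linearly independent. Choose the rows $\sigma_v$ with $v\notin R$ to be an orthonormal basis of their orthogonal complement. The resulting matrix $\sigma$ is invertible.

Put $\Phi=\sigma\Psi^{-1}$. Both $\Phi$ and $\Phi^{-1}$ have entries in $\mathcal N$, by the proof of Lemma 1. The matrix $2\pi\Phi f\Phi^*=\sigma\sigma^*$ has the zeros required in Proposition 6, by Lemma 7 and the choice of the extra rows.

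For $v\in R$, (5) and (7) show that $\sigma_vW(1)\in H_{\mathrm{fa}(v)}$. The symbol of this element is $z^{-1}(e^z-1)\Phi_v$, so the row $\Phi_v$ is supported on $\mathrm{fa}(v)$. For $v\notin R$ there is nothing to check, since $\mathrm{fa}(v)=V$. Proposition 6 gives (M1).

**Property (M2)$_0$.** The hypothesis excludes edges $a\to b$, so $B\subseteq R$. The two limits in the definition therefore exist and equal $P_S\beta_b$ and $P_{B\cup C}\beta_b$. They agree by (7) and Lemma 5(a).

**Property (M3)$_0$.** For $v\in S$, put $d_v(s)=(P_V-P_S)\Delta_v(s)$. For $a\in A$ and $b\in B$,
$$\begin{aligned}&\langle(I-P_S)Z_a(s),(I-P_S)Z_b(s)\rangle\\&\qquad=\langle(I-P_V)Z_a(s),(I-P_V)Z_b(s)\rangle+\langle d_a(s),d_b(s)\rangle .\end{aligned}\tag{8}$$
The first term on the right is $o(s)$ because $a\leftrightarrow b$ is absent. We always have $\|d_v(s)\|=o(1)$, and $\|d_v(s)\|=O(s)$ if $v\in R$. So the second term is $o(s)$ whenever $a\in R$ or $b\in R$, without any condition on walks.

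If $a,b\notin R$, then any $u\notin S$ gives an open bi-pointing walk $a\leftarrow u\to b$. The walk condition then forces $S=V$, and the second term is zero.

**(UC) implies (ND).** A PND process with (UC) clearly satisfies (Sz). Apply (UC) to $\{v\}$ and its complement. The Schur complement formula gives $\phi f\phi^*\ge\varepsilon|\phi_v|^2f_{vv}$ for every row $\phi$. Hence, for $c\in\mathbb C^R$ and $v\in R$,
$$\Big\|\sum_{u\in R}c_u\Delta_u(s)\Big\|^2\ge\varepsilon|c_v|^2\|\Delta_v(s)\|^2 .$$
Divide by $s$ and let $s\downarrow0$ to get $c\Sigma c^*\ge\varepsilon|c_v|^2\Sigma_{vv}$. Each $\Sigma_{vv}$ is positive by Lemma 7, so $\Sigma>0$. ∎

## 6. Proof of Theorem D

We expand a regression coefficient as a sum over open walks and show that the terms cannot cancel.

**Step 1: the parameter space.** Put $A_0=I$ and
$$\Pi_\tau(z)=\sum_{j=0}^p\tau^jA_j(z+1-\tau)^{p-j},\qquad0\le\tau\le1.$$
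This path joins $(1+z)^pI$ to $\Pi$ and preserves the required zeros. For $\tau>0$, the zeros of $\det\Pi_\tau$ are $\tau z_0-(1-\tau)$, where $\det\Pi(z_0)=0$. So the path preserves stability. The admissible matrices $\Sigma$ form a convex set. Hence $\Theta$ is connected.

We use the affine coordinates $Q_1,\dots,Q_p$ defined by
$$\Pi(z)=(1+z)^p\Big(I-\sum_{j=1}^pQ_j(1+z)^{-j}\Big).$$
The zero constraints become $(Q_j)_{vu}=0$ for $u\notin\mathrm{fa}(v)$.

An MCAR process satisfies (Sz), has $Z=Y^{(p-1)}$, and obeys
$$dZ=-\sum_jA_jY^{(p-j)}\,dt+dL,$$
where the driving Lévy process $L$ has covariance $\Sigma$ [3, Section 6; 8]. Thus $R=V$, the matrix in (ND) is $\Sigma$, and the symbol of $\beta_b$ is row $b$ of $z^pI-\Pi(z)$. In particular, $G_0=G$ whenever all free parameters are nonzero.

For such parameters, Theorem B gives the "if" directions, and (8) with Lemma 7 gives all of statement 3. If the orthogonality in statement 1 holds for one finite $t$, it holds for $t=\infty$, as in Proposition 4. There are only finitely many triples $(A,B,C)$. It therefore suffices to fix one triple and treat two cases.

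- **Case I.** Some walk from $A$ to $B$ is open given $C$. Put $O=A\cup C$. We show that $H_A\perp H_B\mid H_C$ fails for almost every parameter.
- **Case II.** Some $B$-pointing walk from $A$ to $B$ is open given $B\cup C$. Put $O=S$. We show that $A\not\to_0B\mid S$ fails for almost every parameter.

In both cases, keep only the part of the walk after its last visit to $A$. This is a walk $\pi_0$ from some $a\in A$ to some $b\in B$ that is open given $O$. In Case II it is still $B$-pointing.

**Step 2: an analytic test function.** Let $\mathcal K=L^2(\mathbb R)$ in Case I and $\mathcal K=L^2(0,\infty)$ in Case II. Let $g(s)=e^{-s}\mathbf 1_{s>0}$, and let $J$ be convolution with $g$ on $\mathcal K$. Under the transform $\hat x(z)=\int e^{-zs}x(s)\,ds$, the operator $J$ is multiplication by $(1+z)^{-1}$. Its adjoint is
$$(J^*x)(s)=\int_s^\infty e^{-(r-s)}x(r)\,dr.$$

For a column $x\in\mathcal K^V$, let $\Lambda x\in H_V$ be the element with symbol $(1+z)^p\hat x^\top$. The matrix $(1+\lambda^2)^pf(\lambda)$ is bounded above and below. So $\Lambda$ maps $\mathcal K^E$ isomorphically onto $H_E$ in Case I, for every $E\subseteq V$. In Case II it maps $\mathcal K^E$ isomorphically onto $H_E^-$, by Lemma 1.

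Plancherel's theorem gives $\langle\Lambda x,\Lambda x'\rangle=\langle\Gamma x,x'\rangle$, where
$$\Gamma=(I-T^*)^{-1}\Sigma\,(I-T)^{-1},\qquad T=\sum_{j=1}^pQ_j^\top\otimes J^j.$$
Here $I-T$ is invertible because $(1+z)^p\Pi(z)^{-1}$ has entries in $\mathcal H^\infty$. Thus $\Gamma$ is positive and boundedly invertible.

Define $x\in\mathcal K^V$ by
$$x_u=\delta_{ub}\,g\quad\text{in Case I},\qquad x_u=\sum_j(Q_j)_{bu}J^{j-1}g\quad\text{in Case II}.$$
In Case I, $\Lambda x\in H_b$. In Case II, $\beta_b-\Lambda x$ has symbol $(z^p-(1+z)^p)e_b$, so it lies in $H_b^-$.

The projection of $\Lambda x$ onto $\Lambda\mathcal K^O$ is $\Lambda y$, where
$$y=\Gamma_{OO}^{-1}(\Gamma x)_O\in\mathcal K^O.$$
If $y_a\ne0$, this projection does not lie in $\Lambda\mathcal K^{O\setminus A}$, and the relation in question fails.

Inversion of bounded operators is analytic, so $\chi=\langle y_a,g\rangle$ is a real-analytic function on the connected open set $\Theta$. Its zero set is null unless $\chi\equiv0$. It remains to exclude that possibility.

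**Step 3: expansion over walks.** Restrict to $Q_1=Q$, $Q_2=\dots=Q_p=0$ and $\Sigma=I+\Omega$, where $Q$ and $\Omega$ are small and have zero diagonals. There is now exactly one variable for each edge: $Q_{vu}$ for $u\to v$, and $\Omega_{uv}$ for $u\leftrightarrow v$.

Extend $y$ by zero outside $O$, and put
$$\rho=(I-T)^{-1}(x-y),\qquad q=\Gamma(x-y),\qquad\alpha=x+T\rho,\qquad\gamma=\Omega\rho+T^*q.$$
In coordinates,
$$\alpha_v=x_v+\sum_{w:\,w\leftarrow v}Q_{wv}J\rho_w,\qquad\gamma_v=\sum_{w:\,w\leftrightarrow v}\Omega_{vw}\rho_w+\sum_{w:\,w\to v}Q_{vw}J^*q_w.\tag{9}$$
We have $\rho=\alpha-y$ and $q=\rho+\gamma$. Moreover $y$ vanishes outside $O$, and $q$ vanishes on $O$. Hence
$$\begin{aligned}w\notin O:&\quad\rho_w=\alpha_w,\qquad q_w=\alpha_w+\gamma_w;\\ w\in O:&\quad\rho_w=-\gamma_w,\qquad q_w=0,\qquad y_w=\alpha_w+\gamma_w.\end{aligned}\tag{10}$$
Substituting (10) into (9) gives $(\alpha,\gamma)=(x,0)+\mathcal T(\alpha,\gamma)$, where the bounded operator $\mathcal T$ is linear in $(Q,\Omega)$. For small parameters we solve this equation by its Neumann series.

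Each application of $\mathcal T$ appends one edge to a walk starting at $b$. The initial term $x$ represents the trivial walk in Case I, and the walks $b\leftarrow u$ in Case II. By (9), $\gamma_v$ collects the walks arriving at $v$ with an arrowhead, and $\alpha_v$ collects the others. A walk leaves $w$ through $\rho_w$ if its next edge has an arrowhead at $w$, and through $q_w$ otherwise.

So (10) says that a vertex outside $O$ is passed exactly as a non-collider, with factor $1$. A vertex in $O$ is passed exactly as a collider, with factor $-1$. Since $y_a=\alpha_a+\gamma_a$, the Taylor series of $\chi$ is
$$\chi=\sum_\pi(-1)^{c(\pi)}\,m_\pi(Q,\Omega)\,\langle J_\pi g,g\rangle.\tag{11}$$
The sum runs over the walks from $b$ to $a$ that are open given $O$. In Case II they must begin with a directed edge $b\leftarrow u$. Here $c(\pi)$ is the number of colliders, $m_\pi$ is the product of the edge variables along $\pi$, and $J_\pi$ is a possibly empty word in $J$ and $J^*$.

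**Step 4: no cancellation.** Both $J$ and $J^*$ preserve the class of nonnegative functions that are strictly positive on $(0,\infty)$. So $\langle J_\pi g,g\rangle>0$ for every $\pi$.

The monomial $m_\pi$ determines how often each edge is traversed. It therefore determines the number of edge-ends of $\pi$ lying in $O$, counted with multiplicity. On a walk open given $O$, the inner occurrences of vertices of $O$ are exactly the colliders. So this number equals
$$2c(\pi)+|\{a,b\}\cap O|.$$
Thus $m_\pi$ determines $c(\pi)$, and all terms of (11) with the same monomial have the same sign. The reverse of $\pi_0$ occurs in (11), so $\chi\not\equiv0$. ∎

## 7. The hypotheses

Let $L_1,L_2,L_3$ be the components of a two-sided Brownian motion with unit variances. Let $L_1$ be independent of $(L_2,L_3)$, and let $L_2$ and $L_3$ have correlation $1/2$. Put
$$X_i(t)=\int_{-\infty}^te^{-(t-s)}\,dL_i(s)\quad(i=1,2,3),\qquad X_0(t)=\int_{-\infty}^te^{-(t-s)}X_2(s)\,ds.$$

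**Our hypotheses are strictly weaker than those of [3].** The process $Y=(X_1,\,X_1+X_0')$ satisfies (Sz). It has $R=V$ and $\Sigma=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$, so Theorems A and B apply. The spectral density of $X_0'$ vanishes at $\lambda=0$. The coherence therefore tends to $1$ there, and (UC) fails.

**Theorem A needs PND.** Let $f(\lambda)=e^{-|\lambda|}\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, which satisfies (UC). Each component is deterministic by the scalar Szegő–Krein criterion, so $H_v^-=H_v$. Thus $G_h$ has no edges, although the components are correlated.

**Theorem A needs full rank.** Let $Y(t)=(X_1(t),X_1(t),X_1(t-h))$, which is PND. Deleting any one component leaves $H_V^-$ unchanged, and $Y_3(s)\in H_V^-$ for $s\le h$. So vertex $3$ is isolated in $G_h$, although $Y_3$ is correlated with $Y_1$.

**Theorem B needs (ND).** Let $Y=(X_1,\,X_1+X_0,\,X_3)$. It satisfies (Sz), and $Z=Y$. The drifts are
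$$\beta_1=-X_1(0),\qquad\beta_2=-X_1(0)+X_0'(0),\qquad\beta_3=-X_3(0).$$
Since $X_0=Y_2-Y_1$, the first two lie in $H^-_{\{1,2\}}$, and the third lies in $H_3^-$. Furthermore,
$$\Sigma=\begin{pmatrix}1&1&0\\1&1&0\\0&0&1\end{pmatrix}.$$
So vertex $3$ is isolated in $G_0$. But $\mathbb E[Y_2(0)Y_3(0)]=\tfrac12\int_0^\infty se^{-2s}\,ds=\tfrac18$, and (M1) fails.
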